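# Obstruction entropies at the optimal scale, and the Bernoulli property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Climenhaga–Thompson uniqueness criterion for arbitrary continuous maps, with specification at scale $\delta$ and obstructions to expansivity controlled only at scale $2\delta$. We show by example that the ratio $2$ cannot be lowered. Under the same hypotheses the unique equilibrium state is Bernoulli up to a finite period. In the original theorem on obstruction entropies, the constant $28$ can be replaced by any constant greater than $3$ and by none less than $3$, and the measure of maximal entropy is Bernoulli.

## 1. Introduction

### 1.1 Definitions

Let $(X,d)$ be a compact metric space, and let $f:X\to X$ and $\varphi:X\to\mathbb R$ be continuous. Write $\varphi_n=\sum_{i=0}^{n-1}\varphi\circ f^i$ and $d_n(x,y)=\max_{0\le i<n}d(f^ix,f^iy)$. An *equilibrium state* is an invariant probability measure $\nu$ for which $h_\nu(f)+\int\varphi\,d\nu$ equals the topological pressure $P(\varphi)$. For $\varphi=0$ it is a measure of maximal entropy (MME).

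We view $\mathcal C\subset X\times\mathbb N_0$ as a collection of orbit segments and put $\mathcal C_n=\{x:(x,n)\in\mathcal C\}$. A set is $(n,\varepsilon)$-separated if $d_n>\varepsilon$ on distinct pairs of its points. Put
$$P(\mathcal C,\varphi,\varepsilon)=\limsup_{n\to\infty}\frac1n\log\sup\Big\{\sum_{x\in E}e^{\varphi_n(x)}:E\subset\mathcal C_n\text{ is $(n,\varepsilon)$-separated}\Big\}.$$

A *decomposition* consists of collections $\mathcal P,\mathcal G,\mathcal S$ and functions $p,g,s:X\times\mathbb N_0\to\mathbb N_0$ such that, for every $(x,n)$,
$$n=p+g+s,\qquad (x,p)\in\mathcal P,\qquad (f^px,g)\in\mathcal G,\qquad (f^{p+g}x,s)\in\mathcal S.$$
We call $(f^px,g)$ the *core* of $(x,n)$. Let $\mathcal G^M$ be the collection of segments with $p,s\le M$.

A collection $\mathcal C$ has *specification at scale $\delta$* if there are $\tau\ge0$ and $n_0\ge1$ with the following property. For all $(x_1,n_1),\dots,(x_k,n_k)\in\mathcal C$ with $n_j\ge n_0$, there are $z\in X$ and times $0=t_1<\dots<t_k$ such that $d_{n_j}(f^{t_j}z,x_j)\le\delta$ for all $j$, and all the gaps $t_{j+1}-t_j-n_j$ lie in $[0,\tau]$. We speak of *exact* specification if all gaps can be taken equal to $\tau$, and of *strong* specification if the gaps can be prescribed arbitrarily, subject to being at least $\tau$.

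The potential has the *Bowen property on $\mathcal G$ at scale $\delta$* if
$$\sup\{|\varphi_n(x)-\varphi_n(y)|:(x,n)\in\mathcal G,\ d_n(x,y)\le\delta\}<\infty .$$

Let $\Omega=\{(x_i)_{i\in\mathbb Z}:f(x_i)=x_{i+1}\}$, with the shift $T$, be the natural extension. Invariant measures lift uniquely to $\Omega$, preserving entropy and ergodicity. A measure is *almost expansive at scale $\varepsilon$* if, for almost every $x\in\Omega$, the only $y\in\Omega$ with $d(x_i,y_i)\le\varepsilon$ for all $i\in\mathbb Z$ is $y=x$. For homeomorphisms this is the usual notion. In general it is implied by *almost positive expansivity*, the same condition for forward orbits in $X$. Let $P^\perp_{\exp}(\varphi,\varepsilon)$ be the supremum of $h_\nu(f)+\int\varphi\,d\nu$ over ergodic $\nu$ that are not almost expansive at scale $\varepsilon$, with $\sup\emptyset=-\infty$.

### 1.2 Previous results

Bowen [1] proved uniqueness of equilibrium states under expansivity, specification and the Bowen property. Climenhaga and Thompson [6] proved that the MME is unique if
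$$h^\perp_{\rm spec}(f,\eta)<h_{\rm top}(f)\quad\text{and}\quad h^\perp_{\exp^+}(f,28\eta)<h_{\rm top}(f).$$
Here $h^\perp_{\rm spec}(f,\eta)$ is the infimum of the entropy of $\mathcal P\cup\mathcal S$ at scale $3\eta$, over decompositions in which every $\mathcal G^M$ has exact specification at scale $\eta$ for segments of all lengths. The quantity $h^\perp_{\exp^+}$ is the analogue of $P^\perp_{\exp}(0,\cdot)$ for positive expansivity. (That paper uses open Bowen balls.)

In [7] they treated potentials, for homeomorphisms and flows. They assume specification at scale $\delta$ on every $\mathcal G^M$, with expansivity and the Bowen property controlled at a scale $\varepsilon>40\delta$. Pacifico, Yang and Yang [15] need specification only on $\mathcal G$. Their theorem assumes a Lipschitz system, $\varepsilon\ge1000L\delta$ with $L$ a Lipschitz constant, and almost expansivity of every invariant measure. They expect the last assumption to be replaceable by $P^\perp_{\exp}<P$, and they leave the optimal ratio open.

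For finer ergodic properties, Ledrappier [10] proved the K-property in Bowen's setting. Call and Thompson [3] and Call [2] proved it for special non-uniform decompositions. Wang [19] recently obtained it for flows under hypotheses of the type used in [7, 15]. For shift spaces with Hölder potentials, Climenhaga [5] obtained the Bernoulli property up to a period by building a countable Markov tower.

### 1.3 New results

**Theorem A.** *Let $\varepsilon\ge2\delta>0$. Suppose that $P^\perp_{\exp}(\varphi,\varepsilon)<P(\varphi)$ and that there is a decomposition such that:*

1. *$\mathcal G$ has specification at scale $\delta$, or every $\mathcal G^M$ does;*
2. *$\varphi$ has the Bowen property on $\mathcal G$ at scale $\delta$;*
3. *$P(\mathcal P\cup\mathcal S,\varphi,\varepsilon)<P(\varphi)$.*

*Then $\varphi$ has a unique equilibrium state. Its natural extension is isomorphic to the product of a Bernoulli shift and a cyclic permutation of a finite set.*

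*If $\mathcal G$ has strong specification at scale $\delta$, or every $\mathcal G^M$ has exact specification at scale $\delta$, then the natural extension is Bernoulli.*

The one-point system counts as Bernoulli. The finite cycle cannot be omitted in general, as irreducible non-mixing shifts of finite type show.

The discrete-time hypotheses of [6, 7, 15] imply those of Theorem A; segments left undecomposed in [7, 15] can be put into $\mathcal P$. So all the measures produced by those criteria for maps are Bernoulli up to a period, with no symbolic or smooth structure assumed.

**Theorem B (the ratio 2 is optimal).** *For every $k\ge1$ there is a one-sided subshift $X$ with a compatible metric such that:*

1. *$X\times\mathbb N_0$ has strong specification at scale $1$;*
2. *every invariant measure is almost positively expansive at every scale $\varepsilon<2$;*
3. *there are exactly $k$ ergodic MMEs, and each has an irrational rotation as a factor.*

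Thus below the ratio $2$ uniqueness can fail, and the Bernoulli conclusion can fail even when uniqueness holds.

**Corollary C.** *Let $c>3$. If $h^\perp_{\rm spec}(f,\eta)<h_{\rm top}(f)$ and $h^\perp_{\exp^+}(f,c\eta)<h_{\rm top}(f)$ for some $\eta>0$, then $f$ has a unique MME, and its natural extension is Bernoulli. For every $0<c<3$, these hypotheses do not imply uniqueness.*

We do not treat flows, or specification with unbounded gaps as in [11, 16].

### 1.4 Method

A packing inequality for measures (§3) replaces the usual estimates on separated sets and involves no change of scale. It yields partitions that describe $n$ steps of an orbit with only a bounded excess of entropy (§4). Applying it to two segments joined at a variable time gives uniqueness (§5) and a weak product structure (§6). Bounded excess entropy and product structure together give the Bernoulli property (§7).

Several ideas have antecedents. The entropy estimate in §4 descends from [1, 6]. The idea that concatenating orbits of two different MMEs produces too many orbits appears in [4, 16]. Partitions for induced maps, and comparison of Birkhoff averages along nearby orbits, are used for non-compact flows in [8]. Product structure as a source of the Bernoulli property goes back to Ornstein and Weiss [14], and the link with concentration of measure to Marton and Shields [12].

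## 2. Preliminaries

In §§2–7 we assume the hypotheses of Theorem A and work on $(\Omega,T)$. We pull back $d$, $\varphi$ and the decomposition by $x\mapsto x_0$. Then $d$ is a continuous pseudometric on $\Omega$, dominated by the compatible metric $\rho(x,y)=\sum_i2^{-|i|}d(x_i,y_i)$. We write $\|\cdot\|$ for the supremum norm.

Hypotheses 2 and 3 pass to $\Omega$ directly. So does each form of specification. Indeed, prepend $m$ copies of the first segment to a given list and glue in $X$. This gives a point that shadows the original list and has a backward orbit of length at least $m$. Pass to a subsequence with constant gaps and take a diagonal limit as $m\to\infty$.

**Existence.** Let $\xi$ be a finite Borel partition whose atoms have $d$-diameter at most $\varepsilon$. It is a generator for every measure that is almost expansive at scale $\varepsilon$, because its itineraries separate the points of a set of full measure.

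Choose ergodic $\nu_j$ with $h_{\nu_j}(T)+\int\varphi\,d\nu_j\to P(\varphi)$ and $\nu_j\to\nu$. For large $j$ they are almost expansive at scale $\varepsilon$. Choose $\xi$ as above with $\nu$-null boundaries. Then $h_{\nu_j}(T)=h_{\nu_j}(T,\xi)\le\log\#\xi$, and
$$h_\nu(T)\ge h_\nu(T,\xi)\ge\limsup_jh_{\nu_j}(T,\xi).$$
So $P(\varphi)<\infty$ and $\nu$ is an equilibrium state. Almost every ergodic component of an equilibrium state is an equilibrium state, so it suffices to prove uniqueness among ergodic measures.

Subtracting a constant from $\varphi$, **we assume $P(\varphi)=0$.** Every ergodic equilibrium state $\nu$ is almost expansive at scale $\varepsilon$ and satisfies $h_\nu(T)=-\int\varphi\,d\nu$.

**Lemma 1.** *Let $\nu$ be an ergodic equilibrium state, let $M\ge0$, and let $g$ be a bounded Borel function that is continuous at $\nu$-almost every point. There are uniformly bounded Borel functions $D_n$, with $D_n(x)\to0$ and $D_n(T^{-n}x)\to0$ for $\nu$-almost every $x$, such that*
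$$d(T^ix,T^iy)\le\varepsilon\quad(M\le i<n-M)\tag{2.1}$$
*implies $\frac1n\sum_{i=0}^{n-1}|g(T^ix)-g(T^iy)|\le D_n(x)$.*

*Proof.* We may take $g$ real. Let $g^*,g_*$ be its upper and lower semicontinuous envelopes. Put
$$\Gamma_k(x)=\{y:d(T^ix,T^iy)\le\varepsilon\text{ for }|i|\le k\},\qquad u_k(x)=\max_{\Gamma_k(x)}g^*-\min_{\Gamma_k(x)}g_*.$$
Each $u_k$ is upper semicontinuous. For almost every $x$ the compact sets $\Gamma_k(x)$ decrease to $\{x\}$, so $\int u_k\,d\nu\to0$. Under (2.1) we have $T^iy\in\Gamma_k(T^ix)$ for all but at most $2(M+k)$ indices $i\in[0,n)$. Hence the required inequality holds with
$$D_n(x)=\inf_{k\ge0}\frac1n\Big(\sum_{i=0}^{n-1}u_k(T^ix)+4(M+k)\|g\|\Big).$$
The limits follow from Birkhoff's theorem for $T$ and $T^{-1}$. ∎

We record two consequences. Write $\operatorname{Ham}$ for the normalized Hamming distance between words.

* If $\xi$ is a finite partition with $\nu$-null boundaries, label its atoms by distinct integers. Then (2.1) bounds the Hamming distance between the length-$n$ $\xi$-names of $x$ and $y$ by $D_n(x)$.
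* If $\psi$ is continuous and $\alpha>0$, there are Borel sets $Q_n$ with $\nu(Q_n)\to1$ such that
$$x\in Q_n\text{ and (2.1)}\quad\Longrightarrow\quad\Big|\psi_n(y)-n\int\psi\,d\nu\Big|\le\alpha n.\tag{2.2}$$

**Lemma 2.** *For each ergodic equilibrium state $\nu$ there are Borel sets $Y_M$, with $\nu(Y_M)\to1$ as $M\to\infty$, such that $x,T^nx\in Y_M$ implies $(x,n)\in\mathcal G^M$.*

*Proof.* Put $\mathcal C=\mathcal P\cup\mathcal S$ and $h=h_\nu(T)$. Choose $\alpha>0$ with $P(\mathcal C,\varphi,\varepsilon)<-5\alpha$. Let $\xi$ be a finite generator with null boundaries, and let $\xi_n=\bigvee_{i=0}^{n-1}T^{-i}\xi$. Take $D_n$ from Lemma 1 for $\xi$, with $M=0$. Choose $\beta>0$ so that Hamming balls of radius $\beta$ contain at most $e^{\alpha n}$ words of length $n$.

Call $x$ *$n$-typical* if
$$\nu(\xi_n(x))\le e^{-n(h-\alpha)},\qquad\varphi_n(x)\ge-n(h+\alpha),\qquad D_n(x)\le\beta .$$
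For almost every $x$, both $x$ and $T^{-n}x$ are $n$-typical for all large $n$. This follows from Lemma 1 and the Shannon–McMillan–Breiman and Birkhoff theorems for $T^{\pm1}$.

For large $n$, a maximal $(n,\varepsilon)$-separated set of $n$-typical points of $\mathcal C_n$ has at most $e^{-5\alpha n}e^{n(h+\alpha)}$ elements. The name of every $n$-typical point of $\mathcal C_n$ is within $\beta$ of the name of one of these elements. Let $U_n$ be the union of the atoms of $\xi_n$ that contain an $n$-typical point of $\mathcal C_n$. Then
$$\nu(U_n)\le e^{n(h-4\alpha)}e^{\alpha n}e^{-n(h-\alpha)}=e^{-2\alpha n}.$$

The Borel set $U_n'=U_n\cup\{x\text{ not $n$-typical}\}$ contains $\mathcal C_n$. By Borel–Cantelli, almost every point lies in only finitely many of the sets $U_n'\cup T^nU_n'$. Put
$$Y_M=\Omega\setminus\bigcup_{n>M}(U_n'\cup T^nU_n').$$
Then $\nu(Y_M)\to1$. Also $x\in Y_M$ forces $p(x,n)\le M$, and $T^nx\in Y_M$ forces $s(x,n)\le M$. ∎

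**Lemma 3.** *For each $M$ there are $V\ge0$, $n_*>2M$ and a finite set $F\subset\mathbb Z$ with the following property. Define*
$$W_n(z)=\{x:\ d(T^ix,T^iz)\le\delta\text{ for }M\le i<n-M,\ \text{ and }|\varphi_n(x)-\varphi_n(z)|\le V\}.$$
*For all $(x_1,n_1),\dots,(x_k,n_k)\in\mathcal G^M$ with $n_j\ge n_*$, there are $z\in\Omega$ and integers $t_j$ such that*
$$t_1=0,\qquad t_{j+1}-t_j-n_j\in F,\qquad x_j\in W_{n_j}(T^{t_j}z).$$
*Under either additional hypothesis in the last sentence of Theorem A, $F$ can be taken to be a singleton.*

*Proof.* Let $V$ be the Bowen constant plus $4M\|\varphi\|$. If $(x,n)\in\mathcal G^M$ and the orbit of $z$ is $\delta$-close to that of $x$ along the core, then $x\in W_n(z)$.

If $\mathcal G^M$ has specification, apply it directly. This gives $F=\{0,\dots,\tau\}$, or $F=\{\tau\}$ in the exact case.

If $\mathcal G$ has specification, take $n_*\ge n_0+2M$ and glue the cores. Suppose the $j$th core is shadowed from time $u_j$ and is followed by a gap $\tau_j$. Put $t_j=u_j-p_j$, where $p_j,s_j$ are the prefix and suffix lengths of $(x_j,n_j)$. Then
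$$t_{j+1}-t_j-n_j=\tau_j-s_j-p_{j+1}\in[-2M,\tau].$$
Shift $z$ to make $t_1=0$. In the strong case, prescribe $\tau_j=\tau+s_j+p_{j+1}$. ∎

Given $M$, put $b=2\max_{t\in F}|t|$ and enlarge $n_*$ so that $n_*>b$. The relation $x\in W_n(z)$ is closed in $\Omega^2$. The constants $C_0,C_1,\dots$ below may depend on $M$, but not on the lengths of orbit segments.

## 3. A packing inequality

**Lemma 4.** *Let $N>b$, let $K$ be a compact metric space, and let $\mathcal R\subset K\times\Omega$ be closed. Write $\mathcal R(z)=\{\omega:(\omega,z)\in\mathcal R\}$. Let $m$ be a finite Borel measure concentrated on a Borel set $K_0\subset K$. Assume:*

* *for all $\omega_1,\dots,\omega_k\in K_0$ there are $z\in\Omega$ and integers $t_j$ with $t_1=0$, $|t_{j+1}-t_j-N|\le b$ and $\omega_j\in\mathcal R(T^{t_j}z)$;*
* *for some $\theta>0$, $m(\mathcal R(z))\le\theta e^{\varphi_N(z)}$ for every $z\in\Omega$.*

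*Then $m(K)\le C_0\theta$, where $C_0=2(2b+1)e^{3b\|\varphi\|}$.*

*Proof.* Let $\mathcal R^\eta(z)=\bigcup_{\rho(z,z')\le\eta}\mathcal R(z')$. These compact sets decrease to $\mathcal R(z)$ as $\eta\downarrow0$. So for each $z$ there is $\eta_z>0$ with
$$m(\mathcal R^{2\eta_z}(z))\le2\theta\inf_{\rho(z,z')<\eta_z}e^{\varphi_N(z')}.$$
Cover $\Omega$ by finitely many of the balls $\{\rho(z,\cdot)<\eta_z\}$, and let $\eta$ be the smallest of their radii. Then
$$m(\mathcal R^\eta(z))\le2\theta e^{\varphi_N(z)}\qquad\text{for every }z\in\Omega.$$

Let $E_k$ be a maximal $(k(N+b),\eta)$-separated set for the metric $\rho$. By the first assumption, $K_0^k$ is covered by the sets $\prod_{j=1}^k\mathcal R^\eta(T^{t_j}z)$. Here $z$ ranges over $E_k$, and $(t_j)$ over at most $(2b+1)^k$ sequences. For each such sequence,
$$\sum_{j=1}^k\varphi_N(T^{t_j}z)\le\varphi_{t_k+N}(z)+kb\|\varphi\|\le\varphi_{k(N+b)}(z)+3kb\|\varphi\|.$$
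Applying the product measure $m^k$ to the cover gives
$$m(K)^k\le(C_0\theta)^k\sum_{z\in E_k}e^{\varphi_{k(N+b)}(z)}.$$
Since $P(\varphi)=0$, the sum is at most $e^{o(k)}$. Take $k$th roots and let $k\to\infty$. ∎

An *$n$-cell* is a Borel set $A$ of $d_n$-diameter at most $2\delta$. Its *weight* is $\sup_Ae^{\varphi_n}$.

**Lemma 5.** *There is $C_1\ge1$ with the following property. Let $\lambda$ be a Borel probability measure on $\Omega$, let $n\ge n_*$ and $\theta>0$, and let $G\subset\mathcal G^M_n$ be Borel. Then $G$ is the disjoint union of a Borel set $R$ and finitely many $n$-cells of total weight at most $C_1\lambda(G)/\theta$, where*
$$\lambda(R\cap W_n(z))\le\theta e^{\varphi_n(z)}\ \text{ for all }z,\qquad\lambda(R)\le C_0\theta .$$

*Proof.* Start with $R=G$. While some $z$ satisfies $\lambda(R\cap W_n(z))>\theta e^{\varphi_n(z)}$, remove $R\cap W_n(z)$ from $R$. Each step removes measure at least $\theta e^{-n\|\varphi\|}$, so the process stops. The chosen points satisfy $\sum e^{\varphi_n(z)}\le\lambda(G)/\theta$.

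Fix a finite Borel partition of $\Omega$ into $L$ sets of $d$-diameter at most $2\delta$. Split each removed set according to its itineraries at the first $M$ and last $M$ times in $[0,n)$. This gives at most $L^{2M}$ $n$-cells, each of weight at most $e^Ve^{\varphi_n(z)}$. So we may take $C_1=L^{2M}e^V$.

Finally, $\lambda(R)\le C_0\theta$ follows from Lemmas 3 and 4, with $N=n$, $\mathcal R(z)=W_n(z)$ and $m=\lambda|_R$. ∎

## 4. Bounded excess entropy and an upper Gibbs bound

**Proposition 6.** *For each $M$ there are constants $C_3,C_4$ with the following property. Let $\nu$ be an ergodic equilibrium state, let $Y=Y_M$ be as in Lemma 2 with $\nu(Y)\ge9/10$, and let $n\ge n_*$.*

*(i) There is a countable partition $\mathcal A_n$ (mod $\nu$) of finite entropy, consisting of $\Omega\setminus Y$ and of $n$-cells, such that*
$$H_\nu(\mathcal A_n)-h_\nu(T^n,\mathcal A_n)\le C_3.$$

*(ii) There is a Borel set $R_n\subset\mathcal G^M_n$ with $\nu(R_n)\ge3/4$ such that*
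$$\nu(R_n\cap W_n(z))\le C_4e^{\varphi_n(z)}\qquad\text{for all }z\in\Omega.$$

*Proof.* Put $h=h_\nu(T)$. Let $Y^k$ be the set of points of $Y$ whose first return time to $Y$ under $T^n$ is $k$. By Lemma 2, $Y^k\subset\mathcal G^M_{kn}$. Let $\Omega'=\bigcup_{i\in\mathbb Z}T^{in}Y$.

The ergodic components of $\nu$ for $T^n$ are finite in number and are permuted cyclically by $T$. Each has $T^n$-entropy $nh$ and gives $\varphi_n$ the integral $-nh$. The Kac tower over $Y$ therefore gives
$$\sum_kk\,\nu(Y^k)=\nu(\Omega')\le1,\qquad\sum_k\int_{Y^k}\varphi_{kn}\,d\nu=\int_{\Omega'}\varphi_n\,d\nu=-\nu(\Omega')nh.\tag{4.1}$$

*Step 1: an entropy inequality.* Let $\mathcal Q$ be a countable partition of finite entropy having $\Omega\setminus Y$ as an atom. Suppose that every other atom $Q$ lies in some $Y^k$ and is divided into finitely many $kn$-cells of total weight at most $w_Q$. Suppose also that the positive numbers $w_Q$ take finitely many values. Let $\mathcal A$ be the resulting refinement of $\mathcal Q$. We claim that $H_\nu(\mathcal A)<\infty$ and
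$$0\le H_\nu(\mathcal A)-h_\nu(T^n,\mathcal A)\le H_\nu(\mathcal Q)+\sum_{Q\subset Y}\nu(Q)\log w_Q.\tag{4.2}$$

For $Q\subset Y^k$, Jensen's inequality gives
$$-\sum_{A\in\mathcal A,\ A\subset Q}\nu(A)\log\frac{\nu(A)}{\nu(Q)}+\int_Q\varphi_{kn}\,d\nu\le\nu(Q)\log w_Q.$$
Summing over $Q$ and using (4.1), we get
$$H_\nu(\mathcal A)\le H_\nu(\mathcal Q)+\sum_{Q\subset Y}\nu(Q)\log w_Q+\nu(\Omega')nh.$$

Almost every $x\in\Omega'$ visits $Y$ infinitely often under both $T^n$ and $T^{-n}$. Suppose $y$ has the same two-sided $\mathcal A$-itinerary under $T^n$ as such an $x$. The intervals between successive visits tile $\mathbb Z$, and on each interval the two orbit segments lie in a common cell. Hence $d(T^ix,T^iy)\le2\delta\le\varepsilon$ for all $i\in\mathbb Z$. By almost expansivity, $\mathcal A$ generates for $T^n$ on $\Omega'$. It is trivial outside $\Omega'$, so $h_\nu(T^n,\mathcal A)=\nu(\Omega')nh$. This proves (4.2). It is the only place where the factor $2$ is needed.

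*Step 2: proof of (i).* Fix $k$ with $\nu(Y^k)>0$. Apply Lemma 5 with length $kn$ and $\lambda=\nu(\cdot\mid Y^k)$, successively for $\theta=2^{-1},2^{-2},\dots$. The first application is to $Y^k$, and each later one is to the previous remainder.

The remainder after $j\ge0$ applications has $\lambda$-measure at most $C_02^{-j}$. So the sets $Y^{k,j}$ removed by the $j$th application partition $Y^k$ mod $\nu$, and
$$\nu(Y^{k,j})\le C_02^{1-j}\nu(Y^k).$$
Each $Y^{k,j}$ is divided into finitely many $kn$-cells of total weight at most $2C_0C_1$.

Let $\mathcal Q$ consist of $\Omega\setminus Y$ and the sets $Y^{k,j}$. Compare their measures with the probability vector that gives $1/2$ to $\Omega\setminus Y$ and $2^{-k-j-1}$ to $Y^{k,j}$. By (4.1),
$$H_\nu(\mathcal Q)\le\Big(1+\sum_{k,j}(k+j)\nu(Y^{k,j})\Big)\log2\le(2+4C_0)\log2=:C_2.$$
Every $kn$-cell is an $n$-cell. So (4.2) proves (i), with $C_3=C_2+\log(2C_0C_1)$.

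*Step 3: proof of (ii).* The set $Y^1=Y\cap T^{-n}Y$ has measure at least $4/5$. Apply Lemma 5 to it with $\lambda=\nu$ and $\theta>C_1$. We get $Y^1=R\sqcup Z$, where $Z$ is divided into $n$-cells of total weight at most $C_1/\theta$.

Apply (4.2) to the partition $\{Z\}\cup\{Q\setminus Z:Q\in\mathcal Q\}$, whose entropy is at most $C_2+\log2$. Use the new cells on $Z$ and the restrictions of the old cells elsewhere. This gives
$$0\le C_3+\log2+\nu(Z)\log(C_1/\theta).$$
For $\theta=C_4:=C_1e^{20(C_3+\log2)}$ we obtain $\nu(Z)\le1/20$. Take $R_n=R$. ∎

## 5. Uniqueness

Let $\nu_1,\nu_2$ be ergodic equilibrium states, possibly equal. Fix $M$ large enough that Proposition 6 applies to both, and let $R^1_n,R^2_n$ be the sets it provides.

Fix $N$ and a nonempty set $I$ of integers in $[n_*,N-n_*]$. For $a\in I$, say that $z$ *joins* $(a,x,y)$, with offset $t\in F$, if
$$x\in W_a(z)\quad\text{and}\quad y\in W_{N-a}(T^{a+t}z).$$

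**Lemma 7.** *There is $C_5$, independent of $N$ and $I$, with the following property. For $a\in I$, let $c_a\ge0$ be a bounded Borel function on $\Omega^2$ that vanishes outside $R^1_a\times R^2_{N-a}$. Suppose that $\theta>0$ and that, for every $z$,*
$$\sum_{a\in I}\sup\{c_a(x,y):z\text{ joins }(a,x,y)\}\le\theta,$$
*where an empty supremum is $0$. Then $\sum_{a\in I}\int c_a\,d(\nu_1\times\nu_2)\le C_5\theta$.*

*Proof.* Let $K=I\times\Omega^2$. Let $m$ be the measure equal to $c_a\cdot(\nu_1\times\nu_2)$ on $\{a\}\times\Omega^2$. Let $\mathcal R(z)$ be the set of triples that $z$ joins, and let $K_0=\bigcup_a\{a\}\times R^1_a\times R^2_{N-a}$.

Lemma 3, applied to $2k$ segments, gives the first assumption of Lemma 4. By Proposition 6(ii), the set of pairs $(x,y)$ that $z$ joins with given $a$ and $t$ meets $R^1_a\times R^2_{N-a}$ in a set of measure at most
$$C_4^2e^{\varphi_a(z)+\varphi_{N-a}(T^{a+t}z)}\le C_4^2e^{b\|\varphi\|}e^{\varphi_N(z)}.$$
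So $m(\mathcal R(z))\le\theta|F|C_4^2e^{b\|\varphi\|}e^{\varphi_N(z)}$. Lemma 4 gives the result with $C_5=C_0|F|C_4^2e^{b\|\varphi\|}$. ∎

Given a continuous $\psi$ and $\alpha>0$, let $Q^i_n$ be the sets from (2.2) for $\nu_i$. Put
$$G_a=(R^1_a\cap Q^1_a)\times(R^2_{N-a}\cap Q^2_{N-a}).$$
Then
$$(\nu_1\times\nu_2)(G_a)\ge\tfrac9{16}-o(1)\qquad\text{as }\min(a,N-a)\to\infty.\tag{5.1}$$
If $z$ joins $(a,x,y)$ and $(x,y)\in G_a$, then
$$\Big|\psi_N(z)-a\int\psi\,d\nu_1-(N-a)\int\psi\,d\nu_2\Big|\le\alpha N+b\|\psi\|.\tag{5.2}$$

**Proof of uniqueness.** Suppose $\nu_1\ne\nu_2$. Choose a continuous $\psi$ with $\int\psi\,d\nu_1=1$ and $\int\psi\,d\nu_2=0$. Fix an integer $J>2C_5$ and put $\alpha=1/(4(J+1))$. For large $L$, take
$$N=(J+1)L,\qquad I=\{L,2L,\dots,JL\},\qquad c_a=\mathbf 1_{G_a}.$$
If $z$ joins $(a,x,y)$ with $(x,y)\in G_a$, then (5.2) gives $|\psi_N(z)-a|<L/2$. For a given $z$ this holds for at most one $a\in I$. So Lemma 7 applies with $\theta=1$. Together with (5.1) it gives $J/2\le C_5$, a contradiction. ∎

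From now on $\mu$ denotes the unique equilibrium state, which is ergodic.

## 6. Product structure and eigenvalues

Keep the notation of §5, with $\nu_1=\nu_2=\mu$. Let $\mathcal W\subset F\times\Omega^3$ be the compact set of $(t,x,y,z)$ such that
$$d(T^iz,T^ix)\le\delta\quad(i<-M),\qquad d(T^{t+i}z,T^iy)\le\delta\quad(i\ge M).$$
Thus $z$ follows the past of $x$ and the future of $y$.

**Proposition 8.** *There is a Borel measure $\pi$ on $\mathcal W$, of mass at least $9/16$, whose $(x,y)$-marginal is at most $\mu\times\mu$ and whose $z$-marginal is at most $6C_5\mu$.*

*Proof.* Let $\Pi$ be the set of measures on $\mathcal W$ with mass at least $9/16$ and $(x,y)$-marginal at most $\mu\times\mu$. It is convex and weak* compact. We first show that for every continuous $\psi>0$ there is $\pi\in\Pi$ with
$$\int\psi(z)\,d\pi\le6C_5\int\psi\,d\mu.\tag{6.1}$$

Take $\alpha=\frac12\int\psi\,d\mu$, $N=3L$ and $I=\{L,\dots,2L-1\}$, with $L$ large. For $(x,y)\in G_a$, consider the pairs $(t,z)$ such that $z$ joins $(a,x,y)$ with offset $t$. They form a compact set, which is nonempty by Lemma 3. Let $c_a(x,y)$ be the minimum of $\psi(T^az)$ on this set, and put $c_a=0$ outside $G_a$.

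The joining relation is closed, so $c_a$ is lower semicontinuous on $G_a$. The minimizers therefore form a Borel set with nonempty compact sections over $G_a$. Such a set has a Borel selection [9, Theorem 18.18]. Call it $(t_a(x,y),z_a(x,y))$.

If $z$ joins some $(a,x,y)$ with $(x,y)\in G_a$, then (5.2) gives, for large $L$,
$$\sum_{a'\in I}\psi(T^{a'}z)\le\psi_N(z)\le2N\int\psi\,d\mu.$$
Also $c_a(x,y)\le\psi(T^az)$ whenever $z$ joins $(a,x,y)$. So Lemma 7 applies with $\theta=6L\int\psi\,d\mu$.

Let $\pi_L$ be the average over $a\in I$ of the images of $(\mu\times\mu)|_{G_a}$ under
$$(x,y)\mapsto\big(t_a(x,y),\,T^ax,\,y,\,T^az_a(x,y)\big).$$
By Lemma 7, $\pi_L$ satisfies (6.1). Its $(x,y)$-marginal is at most $\mu\times\mu$, and by (5.1) its mass is at least $9/16-o(1)$. It is concentrated on points that satisfy the inequalities defining $\mathcal W$ for $|i|<L-M$. Hence any weak* limit point of $\pi_L$ belongs to $\Pi$ and satisfies (6.1).

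The $z$-marginals of elements of $\Pi$ form a nonempty compact convex set. Suppose it is disjoint from the weak* closed convex set of signed measures $\lambda\le6C_5\mu$. By Hahn–Banach there is a continuous $\psi$ with
$$\min_{\pi\in\Pi}\int\psi(z)\,d\pi>\sup_{\lambda\le6C_5\mu}\int\psi\,d\lambda.$$
Finiteness of the supremum forces $\psi\ge0$, and the supremum then equals $6C_5\int\psi\,d\mu$. Adding a small positive constant to $\psi$ contradicts (6.1). ∎

**Proposition 9.** *If $e$ is a measurable eigenfunction of $(T,\mu)$, then*
$$e(x)=e(z)\quad\text{and}\quad e(y)=e(T^tz)\qquad\pi\text{-almost everywhere}.\tag{6.2}$$
*The eigenvalues of $(T,\mu)$ form a finite cyclic group of order $\ell\le16|F|/9$.*

*Proof.* Normalize $|e|=1$ and write $e\circ T=\chi e$. Under $\pi$, the distributions of $x$, $y$, $z$ and $T^tz$ are absolutely continuous with respect to $\mu$. So almost everywhere, for every $n$,
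$$|e(x)-e(z)|=\frac1n\sum_{i=1}^n|e(T^{-i}x)-e(T^{-i}z)|.$$
Let $g$ be continuous. Apply Lemma 1 to $g$, and Birkhoff's theorem to $|e-g|$ at both $x$ and $z$. Letting $n\to\infty$ gives $|e(x)-e(z)|\le2\|e-g\|_{L^1(\mu)}$ almost everywhere. Letting $g\to e$ in $L^1$ gives $e(x)=e(z)$. Forward averages give $e(y)=e(T^tz)$ in the same way.

It follows that $e(y)/e(x)\in\{\chi^t:t\in F\}$ on a set of $\mu\times\mu$-measure at least $9/16$. The distribution of $e(y)/e(x)$ under $\mu\times\mu$ is invariant under multiplication by $\chi$. So each point has mass at most $1/\operatorname{ord}(\chi)$, and mass $0$ if the order is infinite. Thus $\operatorname{ord}(\chi)\le16|F|/9$. A subgroup of the circle whose elements have bounded order is finite and cyclic, and the bound applies to its generator. ∎

In particular, $\ell=1$ when $F$ is a singleton.

## 7. The Bernoulli property

### 7.1 An abstract criterion

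For probability measures $\lambda,\lambda'$ on words of the same length, let $\bar d(\lambda,\lambda')$ be the least expected Hamming distance over their couplings. Consider a stationary process on a finite alphabet, and let $m_n$ be the law of its words of length $n$. We use the following classical fact: *if*
$$\lim_{n\to\infty}\ \sup_{k\ge1}\ \bar d\big(m_{kn},m_n^{\otimes k}\big)=0,\tag{7.1}$$
*then the process is isomorphic to a Bernoulli shift.* Indeed, (7.1) gives almost block independence. By Shields [17], [18, Chapter IV], such a process is a factor of an independent process. By Ornstein [13], factors of Bernoulli shifts are Bernoulli.

**Proposition 10.** *Let $S$ be an invertible measure-preserving transformation of a standard probability space, with a finite generator $\zeta$. Let $U_n(x)$ be the $\zeta$-name of $x$ on $[0,n)$, and let $m_n$ be its law. Assume:*

*(a) $\bar d(m_{2n},m_n\times m_n)\to0$.*

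*(b) For every $\gamma>0$ there is $C$ such that, for all large $n$, some countable partition $\mathcal A$ of finite entropy satisfies*
$$H(\mathcal A)-h(S^n,\mathcal A)\le C,\qquad\mathbb E\operatorname{Ham}(U_n(x),U_n(x'))\le\gamma.$$
*Here $x$ is a random point, and $x'$ is drawn independently from the conditional measure on the atom $\mathcal A(x)$.*

*Then $S$ is Bernoulli.*

*Proof.* *Step 1: concentration.* Let $v_n\le1$ be the supremum of the standard deviations under $m_n$ of functions that are $1$-Lipschitz for $\operatorname{Ham}$. A $1$-Lipschitz function on words of length $2n$ is $\frac12$-Lipschitz in each half. By subadditivity of variance for product measures, its variance under $m_n\times m_n$ is at most $v_n^2/2$. An optimal coupling then gives
$$v_{2n}\le v_n/\sqrt2+\bar d(m_{2n},m_n\times m_n)^{1/2}.$$
Freezing the last letter gives $v_{2n+1}\le v_{2n}+1/(2n+1)$. By (a), $\limsup v_n\le2^{-1/2}\limsup v_n$. Hence $v_n\to0$.

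Let $\lambda=g\,m_n$ be a probability measure, with relative entropy $\mathrm{KL}(\lambda|m_n)=\int g\log g\,dm_n$. For $B>1$ we have $\lambda(g>B)\log B\le\mathrm{KL}(\lambda|m_n)+1$. If $u$ is $1$-Lipschitz with $\int u\,dm_n=0$, then $|u|\le1$, so $\int u\,d\lambda\le Bv_n+\lambda(g>B)$. Kantorovich duality gives
$$\bar d(\lambda,m_n)\le Bv_n+\frac{\mathrm{KL}(\lambda|m_n)+1}{\log B}.\tag{7.2}$$

*Step 2: coupling.* Fix $\gamma$, and take $C$, $n$ and $\mathcal A$ as in (b). Let $A_j=\mathcal A(S^{jn}x)$. Given $x$, choose words $w_0,w_1,\dots$ independently, drawing $w_j$ from the conditional law of $U_n$ on the atom $A_j$. Each $w_j$ has law $m_n$, and
$$\mathbb E\operatorname{Ham}(w_j,U_n(S^{jn}x))\le\gamma.$$
By the data processing inequality, the mutual information satisfies
$$I(w_j;w_0,\dots,w_{j-1})\le I(A_j;A_0,\dots,A_{j-1})\le H(\mathcal A)-h(S^n,\mathcal A)\le C.$$
Thus the conditional law $\lambda_j$ of $w_j$ given $w_0,\dots,w_{j-1}$ satisfies $\mathbb E\,\mathrm{KL}(\lambda_j|m_n)\le C$.

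Couple $(w_j)$ with an independent sequence of words of law $m_n$, using at step $j$ an optimal coupling of $\lambda_j$ and $m_n$. By (7.2) and the triangle inequality,
$$\sup_k\bar d(m_{kn},m_n^{\otimes k})\le\gamma+Bv_n+\frac{C+1}{\log B}.$$
Let $n\to\infty$, then $B\to\infty$, then $\gamma\to0$. This proves (7.1). ∎

### 7.2 End of the proof of Theorem A

By Proposition 9 there is a partition $\Omega=\Omega_0\sqcup\dots\sqcup\Omega_{\ell-1}$ mod $\mu$, with $T\Omega_i=\Omega_{i+1\bmod\ell}$, such that all eigenfunctions are constant on each $\Omega_i$. Put $S=T^\ell$ and $\mu_i=\mu(\cdot\mid\Omega_i)$.

The system $(\Omega_0,\mu_0,S)$ is weakly mixing. Indeed, suppose $u\circ S=\chi^\ell u$ on $\Omega_0$. Then $e(T^ix)=\chi^iu(x)$, for $x\in\Omega_0$ and $0\le i<\ell$, defines an eigenfunction of $T$. So $u$ is constant.

Let $\xi$ be a finite generator for $(T,\mu)$ with null boundaries. Then $\zeta=\bigvee_{i=0}^{\ell-1}T^{-i}\xi$ generates for $(S,\mu_0)$. The Hamming distance between $\zeta$-names of length $n$ is at most $\ell$ times the distance between the corresponding $\xi$-names of length $\ell n$. So Lemma 1 also controls $\zeta$-names. We now check the hypotheses of Proposition 10.

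*Condition (a).* Choose $t\in F$ and $i$ so that $\pi$ gives positive mass to the points with offset $t$ and $z\in\Omega_i$. By (6.2), almost all of these have $x\in\Omega_i$ and $y\in\Omega_{i+t\bmod\ell}$. Restrict $\pi$ to this set, normalize, and push forward by
$$(t,x,y,z)\mapsto(T^{-i}x,\,T^{-i-t}y,\,T^{-i}z).$$
We obtain a probability measure $\pi'$ on $\Omega_0^3$. Its $(x,y)$-marginal is absolutely continuous with respect to $\mu_0\times\mu_0$, and its $z$-marginal with respect to $\mu_0$. For some $M'$, almost surely
$$d(T^jz,T^jx)\le\delta\quad(j<-M'),\qquad d(T^jz,T^jy)\le\delta\quad(j\ge M').$$

The average $\pi'_k=\frac1k\sum_{j=0}^{k-1}(S\times S\times S)^j_*\pi'$ has the same properties, with $M'+k\ell$ in place of $M'$. Both $S$ and $S\times S$ are ergodic. By the $L^1$ ergodic theorem applied to the densities, the two marginals of $\pi'_k$ converge in total variation to $\mu_0\times\mu_0$ and $\mu_0$. Let $\eta_k\to0$ be the sum of the two total variation errors.

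Fix $k$. Under $\pi'_k$, compare the $\zeta$-name of $z$ on $[-n,n)$ with the name of $x$ on $[-n,0)$ followed by the name of $y$ on $[0,n)$. By Lemma 1, their expected Hamming distance tends to $0$ as $n\to\infty$. Hence
$$\limsup_n\bar d(m_{2n},m_n\times m_n)\le\eta_k.$$
Letting $k\to\infty$ proves (a).

*Condition (b).* Given $\gamma>0$, choose a new $M$ with $\mu(\Omega\setminus Y_M)\le\min(1/10,\gamma/(2\ell))$. Let $\mathcal A=\mathcal A_{\ell n}$ be the partition from Proposition 6(i). Since $H_\nu(\mathcal A)$ is concave in $\nu$ and $h_\nu(S^n,\mathcal A)$ is affine,
$$\frac1\ell\sum_{i=0}^{\ell-1}\big(H_{\mu_i}(\mathcal A)-h_{\mu_i}(S^n,\mathcal A)\big)\le C_3.$$
Each summand is nonnegative, so the one for $\mu_0$ is at most $\ell C_3$.

The atom $\Omega\setminus Y_M$ has $\mu_0$-measure at most $\gamma/2$. Every other atom has $d_{\ell n}$-diameter at most $\varepsilon$. By Lemma 1, the expectation in (b) is at most $\gamma/2+o(1)$. This proves (b).

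So $(S,\mu_0)$ is Bernoulli, with entropy $\ell h_\mu(T)$. Let $B$ be a Bernoulli shift of entropy $h_\mu(T)$. By Ornstein's isomorphism theorem [13], $S\cong B^\ell$. Both $T$ and the product of $B$ with an $\ell$-cycle are towers of constant height $\ell$ over this system, so they are isomorphic.

Under either additional hypothesis, Lemma 3 and Proposition 9 give $\ell=1$. This completes the proof of Theorem A. ∎

## 8. Sharpness

The example decorates Sturmian sequences with $q$ colours. Near an interruption of the Sturmian pattern, many colours must be erased. The erased symbol lies halfway between any two colours, so erasure does not prevent shadowing at scale $1$. It does make interruptions too costly in entropy.

### 8.1 Proof of Theorem B

**The base.** Let $Z_1,\dots,Z_k\subset\{0,1\}^{\mathbb N_0}$ be Sturmian shifts with distinct slopes. They are pairwise disjoint, minimal and uniquely ergodic. Each has $m+1$ words of length $m$, and its invariant measure $\lambda_a$ is isomorphic to an irrational rotation. Fix $\omega^a\in Z_a$ and put $O=\{\omega^1,\dots,\omega^k\}$.

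Let $\Sigma\subset\{0,1,*\}^{\mathbb N_0}$ be the subshift in which every word without $*$ occurs in some $Z_a$. A point of $\Sigma$ containing no $*$ belongs to some $Z_a$.

For $m\ge1$, let $r(m)$ be the largest $r\in[0,m]$ with this property: for each $a$, the length-$r$ prefix of $\omega^a$ occurs at least $\sqrt m$ times in every word of $Z_a$ of length $m$. The empty word counts as occurring at each of the $m$ positions. By minimality every fixed prefix occurs with bounded gaps, so $r(m)\to\infty$. Define
$$E_m=\{u\in\Sigma:\ u\text{ begins with the length-}r(m)\text{ prefix of some }\omega^a,\text{ and }u_i=*\text{ for some }i\le m\},$$
$$E=\{u\in\Sigma:u_0=*\}\cup\bigcup_{m\ge1}E_m.$$
Each $E_m$ is clopen, so $E$ is open. Since $r(m)\to\infty$, the set $E\cup O$ is closed. Every point of $E$ contains a $*$. For a sequence that contains a $*$, membership in $E$ depends only on its symbols up to the first $*$.

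**The subshift.** Let $q\ge2$ be a large integer. Let $X^0$ be the set of pairs $(u,s)\in\Sigma\times\{0,\dots,q\}^{\mathbb N_0}$ such that $u$ contains infinitely many symbols $*$ and
$$s_i=0\iff\sigma^iu\in E\qquad\text{for all }i\ge0.$$
Let $X$ be the closure of $X^0$, with the shift $\sigma$. Since $E$ is open and $E\cup O$ is closed, every $(u,s)\in X$ satisfies
$$\sigma^iu\notin O\quad\Longrightarrow\quad\big(s_i=0\iff\sigma^iu\in E\big).\tag{8.1}$$

Define a metric $\kappa$ on the alphabet $\{0,1,*\}\times\{0,\dots,q\}$ as follows. Two distinct letters are at distance $1$ if their first components agree and one of their second components is $0$. Otherwise they are at distance $2$. Put
$$d(x,y)=\sup_{i\ge0}2^{-i}\kappa(x_i,y_i).$$
The conditions $d(x,y)\le1$, $d(x,y)<2$ and $\kappa(x_0,y_0)\le1$ are equivalent.

**Specification.** Take finitely many words of $X$. Concatenate their first components, separated by blocks of $*$ of any prescribed positive lengths, and finish with $*^\infty$. This gives $u\in\Sigma$. Put $s_i=0$ where $\sigma^iu\in E$. Elsewhere, keep the original second component if there is one and it is nonzero, and put $s_i=1$ otherwise.

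Then $(u,s)\in X^0$, and each letter of the given words has moved by at most $1$ in $\kappa$. This proves strong specification at scale $1$.

**Expansivity.** The points of $O$ are not periodic. By Poincaré recurrence, every invariant measure gives full measure to the set of $x=(u,s)$ with $\sigma^iu\notin O$ for all $i$.

Take such an $x$, and suppose that $y=(u',s')\in X$ satisfies $d(\sigma^ix,\sigma^iy)<2$ for all $i\ge0$. Then $u'=u$. By (8.1), $s$ and $s'$ vanish at the same positions. Letters with distinct nonzero second components are at distance $2$, so $s'=s$.

**Entropy.** Let $\nu$ be ergodic and put $\beta=\nu(u_0=*)$.

Suppose first that $\beta>0$. In the natural extension, cut each sequence after every $*$. A block of length $m+1$ has as its first component a word of some $Z_a$ followed by $*$. By the definition of $E_m$ and (8.1), its second component vanishes at the last position and at no fewer than $\sqrt m$ other positions. So the number $N_m$ of such blocks is at most $k(m+1)q^{m-\sqrt m}$. Choose $q$ so large that
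$$\Theta:=\sum_{m\ge0}N_mq^{-(m+1)}\le\frac kq\sum_{m\ge0}(m+1)2^{-\sqrt m}<1.$$

The blocks form a generator for the map induced on $\{u_{-1}=*\}$, and their mean length is $1/\beta$. Comparison with the probability vector $q^{-\mathrm{length}}/\Theta$ bounds the entropy of this generator by $\beta^{-1}\log q+\log\Theta$. Abramov's formula gives
$$h_\nu(\sigma)\le\log q+\beta\log\Theta<\log q.$$

Suppose next that $\beta=0$. Then the $u$-marginal of $\nu$ is some $\lambda_a$, and by (8.1) almost surely all $s_i$ lie in $\{1,\dots,q\}$. Since $\lambda_a$ has zero entropy, $h_\nu(\sigma)$ equals the entropy of the $s$-marginal. It is at most $\log q$, with equality exactly when that marginal is the uniform Bernoulli measure $b_q$. In that case $\nu=\lambda_a\times b_q$, because zero-entropy systems are disjoint from Bernoulli shifts.

Finally, each $\lambda_a\times b_q$ is carried by $X$. Indeed, let $u\in Z_a$ have an orbit that avoids $O$, and fix $n$. Since $E\cup O$ is closed, for large $m$ the first $n$ points of the orbit of $u_0\cdots u_m*^\infty$ lie outside $E$. So every choice of $n$ nonzero colours over $u_0\cdots u_{n-1}$ occurs in $X^0$.

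Hence $h_{\rm top}(X)=\log q$, and the ergodic MMEs are exactly $\lambda_1\times b_q,\dots,\lambda_k\times b_q$. ∎

### 8.2 Proof of Corollary C

Let $c>3$. The first hypothesis provides a decomposition with $P(\mathcal P\cup\mathcal S,0,3\eta)<h_{\rm top}(f)$ in which every $\mathcal G^M$ has exact specification at scale $\eta$. Closed Bowen balls of radius $3\eta$ lie in open ones of radius $c\eta$. So the second hypothesis gives $P^\perp_{\exp}(0,3\eta)<h_{\rm top}(f)$. Apply Theorem A with $\varphi=0$, $\delta=\eta$ and $\varepsilon=3\eta$.

Now let $0<c<3$. Take the subshift of Theorem B with $k=2$, but give it the metric $d'(x,y)=2^{-\min\{i:x_i\ne y_i\}}$. Choose $\eta$ with $c\eta<1<3\eta$. The shift is positively expansive at scale $c\eta$, so the second hypothesis holds.

Use the decomposition $p(x,n)=n$, $g=s=0$. The diameter of $X$ is less than $3\eta$, so $\mathcal P\cup\mathcal S$ has zero entropy at scale $3\eta$. The collection $\mathcal G^M$ consists of the segments of length at most $M$. It remains to show that it has exact specification at scale $\eta$.

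There are finitely many words of $X$ of length at most $M+1$. So there is $\tau$ such that each extends to a word of length at most $\tau$ that ends in $(*,0)$ and is a prefix of a point of $X^0$. For a segment $(x,n)$ with $n\le M$, extend $x_0\cdots x_n$ in this way and pad with $(*,0)$ to length $n+\tau$. Any concatenation of such words, followed by $(*,0)^\infty$, lies in $X^0$. It shadows the given segments within $1/4<\eta$, with all gaps equal to $\tau$.

Thus $h^\perp_{\rm spec}(\sigma,\eta)\le0<\log q$. Both hypotheses hold, and there are two ergodic MMEs. ∎
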